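\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Lattice coverings by octahedra: a short proof]{A short proof that the lattice covering density of the octahedron is $9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lian and Xue proved that the thinnest lattice covering of space by regular octahedra has density $9/8$, as Dougherty and Faber had conjectured. We give a short proof. In a thinner covering, Minkowski's theorem would confine every lattice tetrahedron that fits in the octahedron to two adjacent lattice layers, so these tetrahedra can be classified in the plane. By Brouwer's theorem they cover space, and this forces three particular tetrahedra to fit. An elementary determinant inequality then gives a contradiction.
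\end{abstract}

\maketitle

\section{Introduction}

The lattice covering density $\theta^l(C)$ of a convex body $C\subset\R^3$ is the infimum of $\vol(C)/\det L$ over the lattices $L$ with $C+L=\R^3$. Apart from space-filling bodies, few exact values are known. Bambah~\cite{Bambah} settled the case of the ball in 1954, and Xue~\cite{Xue} has recently obtained the value $125/63$ for the tetrahedron by a computer-assisted argument.

This note concerns the regular octahedron
$$O=\{x\in\R^3:|x|_1\le1\},\qquad |x|_1=|x_1|+|x_2|+|x_3|.$$
Dougherty and Faber~\cite{DF} showed that its body-centered cubic covering, of density $9/8$, is locally optimal, and they conjectured that no lattice does better. Lian and Xue~\cite{LX} proved the conjecture. They also deduced that the largest undirected Abelian Cayley graph on three generators with diameter at most $k$ has $\frac{32}{27}k^3+O(k^2)$ vertices. Our purpose is to give a simpler proof of their theorem.

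\begin{theorem}[Lian and Xue]\label{thm:main}
Every lattice covering of $\R^3$ by $O$ has density at least $9/8$, and this value is attained. Thus
$$\theta^l(O)=\frac98.$$
\end{theorem}

The proof in~\cite{LX} builds a periodic simplicial cycle from the covering. It restricts short lattice vectors by an overlap estimate and a parity estimate, follows the cycle across its faces by a case analysis, and solves the resulting boundary equations. Its final inequality rests on descriptions of two nine-dimensional polytopes from quantum information theory~\cite{BCLLSU,OCI}. None of these steps is needed here. The main new observation is that the lattice of a thinner covering has a dual vector so short that the classification problem becomes planar. In addition, a fixed point argument replaces the cycle, and a direct estimate for orthogonal matrices replaces the polytopes.

Several ideas are taken from~\cite{LX}: the normalization, the use of co-covering tetrahedra, the four-vector bound of Lemma~\ref{lem:four} and its proof by averaging, and the plan of reaching Kuhn tetrahedra and then bounding a determinant by a trace. Lemma~\ref{lem:three} is a variant of~\cite[Theorem~8.1]{LX} with a different proof. Slicing along a short dual vector is the familiar flatness method~\cite{KL}, and recording a polytope between two layers by a Minkowski sum is the idea of the Cayley trick~\cite{HRS}. We assume no result from these papers. Besides linear algebra and elementary convexity, we use only Minkowski's convex body theorem and Brouwer's fixed point theorem.

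\section{Normalization and proof outline}\label{sec:outline}

\subsection{The determinant problem}

Put $K=\frac32O$, so that $\vol(K)=9/2$ and $K-K=3O$. The lattice
$$L_0=2\Z^3\cup\bigl((1,1,1)+2\Z^3\bigr)$$
has determinant $4$. The distances from a real number to the even integers and to the odd integers add up to $1$. Hence the $\ell_1$ distances from any point to the two cosets forming $L_0$ add up to $3$, and one of them is at most $3/2$. So $K+L_0=\R^3$, and the density $9/8$ is attained.

It remains to exclude a lattice $L$ with $K+L=\R^3$ and $\det L>4$. Replacing such a lattice by $tL$, with $t<1$ close to $1$, we may assume that
\begin{equation}\label{eq:assumption}
  \inte K+L=\R^3,\qquad D:=\det L>4.
\end{equation}
This assumption is in force from Section~\ref{sec:cover} on.

\smallskip\noindent
{\it Notation.} A set {\it fits} if it lies in a translate of $K$. This property is preserved by translations and by $x\mapsto-x$. A {\it co-covering tetrahedron} is a nondegenerate tetrahedron that fits and has its vertices in $L$. Its edge vectors lie in $3O$. The standard basis is $e_1,e_2,e_3$. Whenever $j,k,l$ occur together, they are $1,2,3$ in some order.

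\subsection{Outline of the proof}

Section~\ref{sec:bounds} derives two determinant bounds from one decomposition of a vector. Section~\ref{sec:cover} shows that the co-covering tetrahedra cover space. In Section~\ref{sec:nine} we place each of them between two adjacent lattice layers and represent it by a triangle or a parallelogram in the plane. The first determinant bound leaves so few possibilities that, in suitable coordinates, $L$ is the face-centered cubic lattice and all edges are among its shortest and next shortest vectors. Section~\ref{sec:kuhn} deduces that three explicit tetrahedra fit. In Section~\ref{sec:completion} the second determinant bound then gives $D\le4$.

\section{Two determinant bounds}\label{sec:bounds}

Both bounds are proved row by row. For $x\in\R^3$ put
$$\nu(x)=\frac14\sum_{\sigma,\tau=\pm1}|x_1+\sigma x_2+\tau x_3|,\qquad \nu_j(x)=\max\{|x_j|,\ |x_k|+|x_l|\}.$$
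We say that the vectors $\pm e_k$ have {\it type $0$} and that the vectors $\pm e_k\pm e_l$ have {\it type $j$}.

\begin{lemma}\label{lem:decomposition}
Every $x\in\R^3$ is a nonnegative combination of these eighteen vectors in which all the coefficients sum to $\nu(x)$ and, for $j=1,2,3$, the coefficients of type $j$ sum to $\nu_j(x)-\nu(x)$.
\end{lemma}

\begin{proof}
By symmetry assume $x_1\ge x_2\ge x_3\ge0$. Then $\nu_2(x)=x_1+x_3$ and $\nu_3(x)=x_1+x_2$. If $x_1\ge x_2+x_3$, then $\nu(x)=\nu_1(x)=x_1$, and we use
$$x=(x_1-x_2-x_3)e_1+x_3(e_1+e_3)+x_2(e_1+e_2).$$
Otherwise $\nu(x)=\frac12(x_1+x_2+x_3)$ and $\nu_j(x)=2\nu(x)-x_j$ for each $j$, and we use
$$x=\sum_{j=1}^3\bigl(\nu(x)-x_j\bigr)(e_k+e_l).\qedhere$$
\end{proof}

The first bound is~\cite[Lemma~4.1]{LX}. It will control the edges of co-covering tetrahedra.

\begin{lemma}\label{lem:four}
If $a,b,c,d\in3O$ and $a+b+c+d=0$, then $|\det(a,b,c)|\le8$.
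\end{lemma}

\begin{proof}
Let $A$ have columns $\frac12(a+b)$, $\frac12(a+c)$, $\frac12(a+d)$ and rows $q_1,q_2,q_3$. It maps the vectors $(1,1,1)$, $(1,-1,-1)$, $(1,-1,1)$, $(1,1,-1)$ to $a,b,-c,-d$. Hence
$$|\det(a,b,c)|=4|\det A|,\qquad \sum_i\nu(q_i)=\tfrac14\bigl(|a|_1+|b|_1+|c|_1+|d|_1\bigr)\le3.$$
The determinant of any three of the eighteen vectors is an integer of absolute value at most $2\sqrt2$, by Hadamard's inequality, and so at most $2$. Expanding each row by Lemma~\ref{lem:decomposition} and applying the arithmetic--geometric mean inequality, we get $|\det A|\le2\nu(q_1)\nu(q_2)\nu(q_3)\le2$.
\end{proof}

The second bound supplies the sharp constant.

\begin{lemma}\label{lem:three}
If the rows $q_1,q_2,q_3$ of a real $3\times3$ matrix $A$ satisfy
$$\nu_j(q_1)+\nu_j(q_2)+\nu_j(q_3)\le3\qquad(j=1,2,3),$$
then $|\det A|\le1$.
\end{lemma}

\begin{proof}
Choose an orthogonal matrix $R=(r_{ij})$ such that $R\T A$ is triangular with nonnegative diagonal. By the arithmetic--geometric mean inequality, it suffices to prove $\tr(R\T A)\le3$. Put
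$$m_j=\max_i\bigl(|r_{ik}|+|r_{il}|\bigr)\le\sqrt2,\qquad \mu_j=\max\{m_j-1,0\}<\tfrac12.$$
We claim that $\mu_1+\mu_2+\mu_3\le1$. This is clear if some $\mu_j$ vanishes. Otherwise we must show that $m_1+m_2+m_3\le4$.

If two of the maxima, say $m_1$ and $m_2$, are attained in the same row $i$, then
$$m_1+m_2+m_3\le|r_{i1}|+|r_{i2}|+2|r_{i3}|+\sqrt2\le\sqrt6+\sqrt2<4.$$
If they are attained in three different rows, then $m_1+m_2+m_3=\tr(R\T F)$, where $F$ has one zero in each row and column and six entries $\pm1$. This trace is at most the sum of the singular values of $F$. The matrix $F\T F$ has diagonal entries $2$ and other entries $\pm1$. Conjugation by a diagonal sign matrix turns it into $I+J$ or $3I-J$, where $J$ is the all-ones matrix. So the singular values of $F$ are $2,1,1$ or $\sqrt3,\sqrt3,0$, and the claim follows.

A row of $R$ has inner product at most $1$ with a vector of type $0$, and at most $1+\mu_j$ with a vector of type $j$. Put $N=\sum_i\nu(q_i)$ and $N_j=\sum_i\nu_j(q_i)$. Lemma~\ref{lem:decomposition} gives $N\le N_j\le3$ and
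$$\tr(R\T A)=\sum_{i,j}r_{ij}(q_i)_j\le N+\sum_j\mu_j(N_j-N)\le N+(3-N)=3.\qedhere$$
\end{proof}

\section{A covering by co-covering tetrahedra}\label{sec:cover}

The next proposition is our only use of the covering hypothesis. Its proof is the standard partition of unity argument. The chain constructions in~\cite[Proposition~3.2]{LX} and~\cite[Theorem~1.1]{Xue} give stronger conclusions, which we do not need.

\begin{proposition}\label{prop:cover}
The co-covering tetrahedra form a locally finite family whose union is $\R^3$.
\end{proposition}

\begin{proof}
They have bounded diameter and lattice vertices, so the family is locally finite and its union is closed. Define
$$\varphi_\ell(x)=\max\{0,\tfrac32-|x-\ell|_1\},\qquad g(x)=\frac{\sum_{\ell\in L}\varphi_\ell(x)\,\ell}{\sum_{\ell\in L}\varphi_\ell(x)}.$$
By~\eqref{eq:assumption} the denominator is positive. So $g$ is continuous, and
$$g(x)\in\conv\bigl(L\cap(x+K)\bigr)\subseteq x+K.$$
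Given $y\in\R^3$, the map $x\mapsto y+x-g(x)$ sends the compact convex set $y+K$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $g(x)=y$. By Carath\'eodory's theorem, $y$ lies in a simplex with vertices in $L\cap(x+K)$. If $y$ lies on none of the countably many planes spanned by lattice points, this simplex is a co-covering tetrahedron. Such points $y$ are dense.
\end{proof}

\section{A common set of nine edge directions}\label{sec:nine}

In this section we locate the edges of all co-covering tetrahedra at once.

\begin{proposition}\label{prop:nine}
There is a basis $f_1,f_2,f_3$ of $\R^3$ such that
\begin{equation}\label{eq:fcc}
  L=\{n_1f_1+n_2f_2+n_3f_3: n_i\in\Z,\ n_1+n_2+n_3\text{ even}\}
\end{equation}
and every edge vector of a co-covering tetrahedron has the form $\pm f_k\pm f_l$ or $\pm2f_j$.
\end{proposition}

\subsection{Reduction to two layers}

Minkowski's theorem says that a convex set in $\R^3$, symmetric about the origin and of volume greater than $8\det\Lambda$, contains a nonzero point of the lattice $\Lambda$. The dual lattice $L^*$ has determinant $1/D$, and the open cube $(-\frac23,\frac23)^3$ has volume $64/27>2>8/D$. So this cube contains a nonzero $\xi\in L^*$, which we may take primitive. Then
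$$|\xi\cdot v|<\tfrac23\cdot3=2\qquad(v\in3O).$$

Choose a basis of $L$ for which $\xi$ is the third coordinate function. For the rest of this section we use these coordinates, so that $L=\Z^2\times\Z$, and we write $C$ for the image of $3O$. Every lattice point of $C$ has third coordinate $0$ or $\pm1$. Since $8/D<2$, Lemma~\ref{lem:four} becomes
\begin{equation}\label{eq:four}
  a,b,c,d\in C,\quad a+b+c+d=0\quad\Longrightarrow\quad|\det(a,b,c)|<2.
\end{equation}

Consider the planar convex sets
$$H=\{h\in\R^2:(h,0)\in C\},\qquad Q=\{x\in\R^2:(x,1)\in C\}.$$
They have the following three properties.
\begin{enumerate}
\item[(P1)] $H=-H$ and $Q-Q\subseteq2H$.
\item[(P2)] If $h,h'\in H$ and $h+h'\in Q-Q$, then $|\det(h,h')|<2$.
\item[(P3)] If $x,\ x+h,\ y,\ y+h\in Q$, then $|\det(h,y-x)|<2$.
\end{enumerate}
Property (P1) holds because $C$ is convex and symmetric. For (P2), write $h+h'=x-y$ with $x,y\in Q$ and apply~\eqref{eq:four} to $(h,0),(h',0),(y,1),-(x,1)$. For (P3), apply it to $(x,1),-(x+h,1),-(y,1),(y+h,1)$.

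A {\it unit triangle} is a lattice triangle of area $1/2$, and a {\it unit parallelogram} is a lattice parallelogram of area $1$. Their side vectors are primitive, and their only lattice points are their vertices. A {\it cell} is a unit triangle or unit parallelogram that lies in $Q$ and has all its side vectors in $H$.

Every co-covering tetrahedron gives a cell. Indeed, applying~\eqref{eq:four} to a cycle of four of its edges shows that its edge vectors at a vertex have determinant $\pm1$. Its vertices lie in two adjacent layers, so after a lattice translation they form a set
$$(F_0\times\{0\})\cup(F_1\times\{1\}),\qquad F_0,F_1\subset\Z^2.$$
The polygon $\conv(F_1-F_0)$ is a unit triangle if the vertices split as $3+1$ or $1+3$, and a unit parallelogram if they split as $2+2$. The edge vectors of the tetrahedron are
\begin{equation}\label{eq:edges}
  \pm(x,1)\ \text{ for the vertices $x$ of this polygon},\qquad \pm(h,0)\ \text{ for its side vectors $h$}.
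\end{equation}
They lie in $C$, so the polygon is a cell.

\subsection{The cells in the plane}

A {\it double triangle} is a lattice triangle that is cut into four unit triangles by joining the midpoints of its sides. The following lemma uses only convexity and (P1)--(P3).

\begin{lemma}\label{lem:plane}
Either all cells lie in one unit parallelogram, or all cells lie in one double triangle and have their sides parallel to its sides.
\end{lemma}

\begin{proof}
Suppose first that no two lattice points of $Q$ are congruent modulo $2$, so that there are at most four of them. The first alternative holds if there is at most one cell or if some cell is a parallelogram. Otherwise there are two triangular cells $xyz$ and $xyw$. The integer $\det(z-x,w-x)$ is odd, because $x,z,w$ are distinct modulo $2$. By (P2), applied to $z-x$ and $x-w$, it is $\pm1$. So $xzw$ is a unit triangle, and likewise $yzw$. The affine dependence among the four points therefore has coefficients $\pm1$, and the points are the vertices of a unit parallelogram.

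We may now suppose that two lattice points of $Q$ are congruent modulo $2$. The segment joining them contains three consecutive lattice points. After translating $Q$ and changing the basis of $\Z^2$, these are $-e,0,e$ with $e=(1,0)$. Thus $2e\in Q-Q$ and $e\in H$. Call the line $\R\times\{k\}$ {\it row $k$}. We claim that
\begin{equation}\label{eq:row}
  \text{$H$ has at most two lattice points in row $1$.}
\end{equation}
Otherwise convexity gives $z$ in row $1$ with $z\pm e\in H$. Then $z+e$ and $e-z$ have sum $2e$ and determinant $\pm2$, against (P2). There are two cases, shown in Figure~\ref{fig:cells}.

\smallskip\noindent
{\it Case 1. All side vectors of cells lie in rows $0$ and $\pm1$.}
By~\eqref{eq:row} they are among $\pm e,\pm a,\pm(a+e)$ for some lattice point $a$ in row $1$. The lattice lines in these three directions cut the plane into unit triangles, which we call {\it tiles}. Each cell is a union of tiles. Write the lines as $\phi_i=n$, where $n\in\Z$ and $\phi_1,\phi_2,\phi_3$ are primitive integral linear forms with sum zero. A tile is bounded by three lines $\phi_i=n_i$, and the two kinds of tile have $n_1+n_2+n_3=1$ and $n_1+n_2+n_3=-1$.

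By (P3), the triples $(n_1,n_2,n_3)$ of two tiles in $Q$ differ by at most $1$ in each entry. If the tiles are of opposite kinds, the difference is a permutation of $\pm(1,1,0)$, so they are {\it neighbors}: they share a side. If they are distinct and of the same kind, the difference is a permutation of $(1,-1,0)$. They then have a common neighbor, which lies in their convex hull and hence in $Q$.

Thus, if $Q$ contains more than one tile, it contains both kinds. It cannot contain two of each kind, since two tiles have at most one common neighbor. So one tile in $Q$ is a neighbor of all the others. A tile and its three neighbors form a double triangle, and the second alternative holds.

\smallskip\noindent
{\it Case 2. Some cell has a side vector $h=x-y$ in row $k\ge2$, where $x,y$ are vertices of that cell.}
Since $h$ is primitive, $h/k$ lies strictly between two lattice points $a$ and $b=a+e$ of row $1$. Thus $h=ma+nb$ with integers $m,n\ge1$ and $m+n=k$. The identities
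$$a=\frac{h-ne}{k},\qquad b=\frac{h+me}{k},\qquad a+b=\frac{2h+(m-n)e}{k}$$
show that $a,b,a+b\in\conv\{\pm h,\pm e\}\subseteq H$. By~\eqref{eq:row}, $a$ and $b$ are the only lattice points of $H$ in row $1$. Applying (P2) to $a+b$ and $\pm e$ gives
\begin{equation}\label{eq:forbidden}
  2a,\ 2b\notin Q-Q.
\end{equation}

If $Q$ met row $2$ or row $-2$, then $Q-Q$ would contain a segment of length $2$ in row $2$, because $[-e,e]\subseteq Q$. This segment would contain a point $2c$ with $c\in\Z^2$. By (P1), $c$ would be $a$ or $b$, against~\eqref{eq:forbidden}. So, by convexity, all lattice points of $Q$ lie in rows $0$ and $\pm1$. Hence $x$ is in row $1$, $y$ is in row $-1$, and $x-y=a+b$. Neither of these rows contains another lattice point of $Q$, since that would put $x-y-e=2a$ or $x-y+e=2b$ in $Q-Q$.

Finally, let $z$ be a vertex of a cell in row $0$. One of the two sides at $z$ leaves row $0$, so it ends at $x$ or $y$. Then $x-z$ or $z-y$ is $a$ or $b$, which gives $z\in\{y+a,y+b\}$. All cells therefore lie in the unit parallelogram with vertices $y,\ y+a,\ y+b,\ x$.
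\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.25cm,y=1.08cm,line join=round,font=\small]
  \begin{scope}
    \fill[black!12] (0,-1)--(0.5,0)--(-0.5,0)--cycle;
    \draw (-1,-1)--(1,-1)--(0,1)--cycle;
    \draw (0,-1)--(0.5,0)--(-0.5,0)--cycle;
    \foreach \p in {(-1,-1),(0,-1),(1,-1),(-0.5,0),(0.5,0),(0,1)}
      \fill \p circle (1.4pt);
  \end{scope}
  \begin{scope}[xshift=5.2cm]
    \filldraw[fill=black!12] (0.5,-1)--(1,0)--(0.5,1)--(0,0)--cycle;
    \draw[densely dashed] (-1.5,0)--(1.5,0) node[right] {row $0$};
    \draw[thick] (0.5,-1)--(0.5,1);
    \foreach \p in {(-1,0),(0,0),(1,0),(0.5,1),(0.5,-1)}
      \fill \p circle (1.4pt);
    \node[right] at (0.5,1) {$x$};
    \node[right] at (0.5,-1) {$y$};
    \node[above left] at (0,0) {$y+a$};
    \node[below right] at (1,0) {$y+b$};
  \end{scope}
\end{tikzpicture}
\caption{The regions that contain all cells in Case 1 (left) and Case 2 (right).}
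\label{fig:cells}
\end{figure}

\subsection{Return to three dimensions}

\begin{proof}[Proof of Proposition~\ref{prop:nine}]
Suppose that all cells lie in a unit parallelogram with center $c$ and side vectors $a,b$. Put
$$f_1=\tfrac12(a+b,0),\qquad f_2=\tfrac12(a-b,0),\qquad f_3=(c,1).$$
The vectors $(x,1)$, for the lattice points $x$ of the parallelogram, are $f_3\pm f_1$ and $f_3\pm f_2$. Their nonzero differences are $\pm f_1\pm f_2$, $\pm2f_1$ and $\pm2f_2$.

Otherwise Lemma~\ref{lem:plane} gives a double triangle, with vertices $x_1,x_2,x_3$ say. Put $f_j=\frac12(x_j,1)$. The vectors $(x,1)$, for its lattice points $x$, are $2f_j$ and $f_k+f_l$. The vectors $(h,0)$, for the side vectors $h$ of cells, have the form $f_k-f_l$.

In both cases~\eqref{eq:edges} shows that the edge vectors are as stated. The listed vectors $(x,1)$ generate the right-hand side of~\eqref{eq:fcc}. They also generate $L$, because the points $x$ include the vertices of a unit triangle.
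\end{proof}

\section{Three Kuhn tetrahedra}\label{sec:kuhn}

We now combine Propositions~\ref{prop:cover} and~\ref{prop:nine}. For $\sigma=\pm1$ and $k<l$, put
$$T_0=\conv\{0,\ f_2+f_3,\ f_1+f_3,\ f_1+f_2\},\qquad T_j^\sigma=\conv\{f_j,\ -f_j,\ f_k,\ \sigma f_l\}.$$

\begin{proposition}\label{prop:kuhn}
After renumbering $f_1,f_2,f_3$, the tetrahedra $T_0$, $T_3^+$ and $T_3^-$ all fit.
\end{proposition}

\begin{proof}
Use $f_1,f_2,f_3$ as coordinate vectors, and let $\|\cdot\|$ be the Euclidean norm in these coordinates. An integer point is {\it odd} if its coordinate sum is odd, that is, if it is not in $L$. The co-covering tetrahedra are of two kinds.

A tetrahedron of the first kind has only edges $\pm f_k\pm f_l$. It is then regular, and its vertices are alternate vertices of a unit cube of the integer grid. So it is a translate of $\pm T_0$ and contains no odd point.

A tetrahedron of the second kind has an edge $[z-f_j,z+f_j]$, where $z$ is odd. Any other vertex is $z+y$ with $y$ odd and $\|y\pm f_j\|^2\le4$. Thus $\|y\|^2+2|y_j|\le3$, which forces $y\in\{\pm f_k,\pm f_l\}$. The tetrahedron is therefore $z\pm T_j^\sigma$ for some $\sigma$, and $z$ is its only odd point.

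The point $(\frac12,\frac12,\frac12)$ lies in no tetrahedron of the second kind, since each of those lies in an octahedron $z+\conv\{\pm f_1,\pm f_2,\pm f_3\}$. By Proposition~\ref{prop:cover} it lies in one of the first kind. Hence $T_0$ fits.

It remains to find $j$ for which both $T_j^+$ and $T_j^-$ fit. If $f_1,f_2,f_3\in K$, any $j$ will do. Otherwise we may assume $f_3\notin K$. Then $2f_3\notin K-K$, so neither $T_3^+$ nor $T_3^-$ fits. Fix an odd point $z$. By Proposition~\ref{prop:cover}, the co-covering tetrahedra that contain $z$ cover a neighborhood of $z$. They have the form $z\pm T_j^\sigma$, and every $y\in\pm T_j^\sigma$ satisfies $\sigma y_ky_l\ge0$. If some $T_1^\sigma$ and some $T_2^\tau$ both failed to fit, none of these tetrahedra would contain $z+\varepsilon(\tau,\sigma,1)$ for $\varepsilon>0$. So $j=1$ or $j=2$ has the required property, and we renumber it as $3$.
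\end{proof}

Up to translation, these three tetrahedra and their negatives are the six Kuhn tetrahedra of the lattice basis $f_1-f_3,\ f_3+f_2,\ f_3-f_2$. This is the configuration reached in~\cite[Section~7]{LX}.

\section{Completion of the proof}\label{sec:completion}

We return to the standard coordinates of $\R^3$ and turn Proposition~\ref{prop:kuhn} into the hypothesis of Lemma~\ref{lem:three}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:outline}, it suffices to refute~\eqref{eq:assumption}. Suppose that $p_0,p_1,p_2,p_3\in s+K$, and put
$$u=p_0+p_1-p_2-p_3,\qquad v=p_0-p_1+p_2-p_3,\qquad w=p_0-p_1-p_2+p_3.$$
These vectors do not change when $s$ is subtracted from every $p_n$. The triangle inequality in each coordinate therefore gives
\begin{equation}\label{eq:fit}
  \sum_{i=1}^3\max\{|u_i|,|v_i|,|w_i|\}\le\sum_{n=0}^3|p_n-s|_1\le6.
\end{equation}

Let $A$ be the matrix with columns
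$$a_1=\tfrac12(f_1+f_2),\qquad a_2=\tfrac12(f_1-f_2),\qquad a_3=f_3,$$
and let $q_1,q_2,q_3$ be its rows. For the tetrahedra of Proposition~\ref{prop:kuhn}, the vectors $u,v,w$ are, up to sign and order,
$$\begin{array}{llll}
  T_3^+:\quad & 2a_1,\quad & 2(a_3+a_2),\quad & 2(a_3-a_2);\\
  T_3^-: & 2a_2, & 2(a_3+a_1), & 2(a_3-a_1);\\
  T_0: & 2a_3, & 2(a_1+a_2), & 2(a_1-a_2).
\end{array}$$
Since $\max\{|\alpha+\beta|,|\alpha-\beta|\}=|\alpha|+|\beta|$, the three instances of~\eqref{eq:fit} say that $\sum_i\nu_j(q_i)\le3$ for $j=1,2,3$. By~\eqref{eq:fcc} and Lemma~\ref{lem:three},
$$D=2|\det(f_1,f_2,f_3)|=4|\det A|\le4.$$
This contradicts~\eqref{eq:assumption}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bambah}
R.~P. Bambah, \emph{On lattice coverings by spheres}, Proc. Nat. Inst. Sci. India \textbf{20} (1954), 25--52.

\bibitem{BCLLSU}
H.~Buhrman, R.~Cleve, M.~Laurent, N.~Linden, A.~Schrijver, and F.~Unger, \emph{New limits on fault-tolerant quantum computation}, Proc. 47th IEEE Symposium on Foundations of Computer Science, 2006.

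\bibitem{DF}
R.~Dougherty and V.~Faber, \emph{The degree-diameter problem for several varieties of Cayley graphs I: The Abelian case}, SIAM J. Discrete Math. \textbf{17} (2004), 478--519.

\bibitem{HRS}
B.~Huber, J.~Rambau, and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem{KL}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

\bibitem{LX}
Y.~Lian and F.~Xue, \emph{The lattice covering density of the regular octahedron}, preprint (2026), arXiv:2609.23210v1.

\bibitem{OCI}
C.~Okay, H.~Y. Chung, and S.~Ipek, \emph{Mermin polytopes in quantum computation and foundations}, Quantum Inf. Comput. \textbf{23} (2023).

\bibitem{Xue}
F.~Xue, \emph{A criterion for lattice coverings and the lattice covering density of a tetrahedron}, preprint (2026), arXiv:2611.40050.

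\end{thebibliography}

\end{document}
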